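\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{coro}[Thm]{Corollary}
\newtheorem{rem}[Thm]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dist}{\mathrm{dist}}

\title{\textsf{First-order transition between the charge-ordered and Mott phases of the extended Holstein--Hubbard model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the competition between charge order and the Mott insulator in the half-filled extended Holstein--Hubbard model in two or more dimensions.
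At strong coupling, we prove that the two phases meet along a single line of first-order transitions, which extends down to zero temperature. No metallic or superconducting phase lies between them.
The result applies to any hopping amplitude, phonon frequency and positive nearest-neighbor repulsion, provided that the electron-phonon coupling is large.
It follows from a general Peierls estimate for quantum lattice systems that requires no spectral gap, no symmetry between the phases and no reflection positivity.
\end{abstract}

\section{Introduction}

In a half-filled band, the on-site repulsion favors a Mott insulator, with one electron per site and antiferromagnetically coupled spins. Phonons and the nearest-neighbor repulsion favor a checkerboard of empty and doubly occupied sites. The extended Holstein--Hubbard model contains both tendencies, and the basic question about its phase diagram is how one gives way to the other.
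Approximate and numerical studies of this family of models predict a direct first-order transition at strong coupling \cite{Bari,Hirsch,vD,Mur}. An intermediate metallic phase has been proposed at weaker coupling \cite{TC,CH}.

The rigorous results describe the two sides of the expected boundary. With the notation of Section \ref{Main}, they are as follows.
\begin{itemize}
\item If $U_{\rm eff}>\nu V$, there is no long-range charge order, and the ground state has antiferromagnetic correlations \cite{M1,M2}.
\item If $U_{\rm eff}<\nu V$, charge order is known away from the boundary. Miyao \cite{M2} approached it by reflection positivity. Borgs and Koteck\'y \cite{BK} proved it without phonons, and Miyao \cite{M3} with high-frequency phonons, by Pirogov--Sinai theory.
\end{itemize}
Without phonons, the transition itself can be studied at intermediate temperatures, where the spins are disordered \cite{FRU}. To our knowledge it has not been established in the ground state, or at temperatures below the exchange energy, even without phonons.

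In this paper we prove that the transition exists and is of first order at all low temperatures, including zero. Charge order is almost saturated up to the transition point. The charge gap stays open across it. We also locate the ground-state transition to second order in the hopping.

The standard tool for first-order transitions is Pirogov--Sinai theory \cite{Z}. Its quantum versions \cite{BKU,DFF} start from finitely many classical ground states. Degenerate phases are allowed if they are effectively at high temperature \cite{BKL,FRU}, or if quantum fluctuations select finitely many classical states \cite{DFFR,KU}. The Mott phase at low temperature is of neither kind, because its spins form a quantum Heisenberg antiferromagnet. N\'eel order in the pure Hubbard model was obtained only recently, by a long multiscale analysis \cite{MS}. Peierls arguments for gapless magnets are developed in \cite{YL}, for phases related by a symmetry. No symmetry relates the Mott phase to the charge-ordered phases.

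Our method uses no information about the spins. We show that the free energy of an arbitrary region, in any of the phases, is at least its volume times the true free energy density, minus a small surface term. The proof is an induction on the region. We cut states along domain walls by a measurement, and we glue them together by covering the lattice with randomly placed copies. H\"older's inequality then turns the surface bound into a Peierls estimate in space and imaginary time.

Several ingredients have classical origins. The surface bound is an analogue of Zahradn\'{\i}k's bound on diluted partition functions \cite{Z}, which is proved by cluster expansion. The random covering is Matheron's dead leaves model, and its entropy is controlled by Shearer's argument. Time is sliced as in \cite{BKU}. The last step is the forbidden gap argument of Koteck\'y and Shlosman \cite{KS}.

Section \ref{Main} defines the model and states the results. Section \ref{Proof} proves the general Peierls estimate, Theorem \ref{Peierls}, and derives the main theorem from it. Appendix \ref{AppA} proves the decay of charge correlations in the Mott phase. Appendix \ref{AppB} locates the transition.

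\section{Main results}\label{Main}

Let $\nu\ge2$ and $\Lambda=[-L,L)^\nu\cap\mathbb Z^\nu$, with periodic boundary conditions. We consider
\begin{align}
H_\Lambda={}&-t\sum_{\la x;y\ra}\sum_{\sigma=\uparrow,\downarrow}(c_{x\sigma}^*c_{y\sigma}+c_{y\sigma}^*c_{x\sigma})
+U\sum_xq_x^2+V\sum_{\la x;y\ra}q_xq_y\nonumber\\
&+g\sum_xq_x(b_x+b_x^*)+\omega\sum_xb_x^*b_x .
\end{align}
Here $c_{x\sigma}$ and $b_x$ annihilate an electron and a phonon, $q_x=\sum_\sigma c_{x\sigma}^*c_{x\sigma}-1$, and $\la x;y\ra$ runs over unordered nearest-neighbor pairs. Our standing assumptions are:
\begin{itemize}
\item $t,V,\omega>0$ and $U,g\in\mathbb R$;
\item $L\ge100$.
\end{itemize}

We write $\la\cdot\ra_{\beta,\Lambda}$ for the Gibbs state on the full Fock space. It is half-filled, by particle-hole symmetry. The free energy density
\begin{align}
f_\beta(U)=-\lim_{L\to\infty}(\beta|\Lambda|)^{-1}\ln\Tr\,e^{-\beta H_\Lambda}
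\end{align}
is concave in $U$. We allow $\beta=\infty$, meaning that $\beta\to\infty$ is taken at fixed $\Lambda$. Let $E_\Lambda(N)$ be the lowest energy with $N$ electrons. Let $o$ be the origin and $\|x\|=\sum_j|x_j|$. Set\footnote{The shift $2g^2/\omega$ written in \cite{M2,M3} is the one for the interaction $Un_{x\uparrow}n_{x\downarrow}$. For $Uq_x^2$ it is $g^2/\omega$. We quote earlier results in our normalization.}
\begin{align}
U_{\rm eff}=U-\frac{g^2}{\omega},\qquad
\tilde t=t\,\min\Big\{1,\ e^{-g^2/2\omega^2}+\frac{\sqrt{\omega V}}{|g|}\Big\}.
\end{align}

For comparison, we recall the known phase diagram. It is not used in the proofs.

\begin{Thm}{\rm \cite{M2,M3}}
If $U_{\rm eff}>\nu V$, there is no long-range charge order. If $U_{\rm eff}<\nu V$ is fixed, $\beta$ and $\omega$ are sufficiently large, and $t$ is sufficiently small, there is long-range charge order.
\end{Thm}

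Our main theorem covers every value of $U$.

\begin{Thm}\label{MainThm}
For each $\nu\ge2$ and $0<\eta<1/10$, there are $\ve_0,c,C>0$ with the following property. Suppose that
\begin{align}
\tilde t\le\ve_0V,\qquad 0\le\beta^{-1}\le\ve_0V.\label{Regime}
\end{align}
Then there is a number $U_c$, depending continuously on $\beta^{-1}$, such that
$|U_c-g^2/\omega-\nu V|\le C(\tilde t+\beta^{-1})$ and the following hold.
\begin{itemize}
\item[{\rm (i)}] The transition at $U_c$ is of first order:
\begin{align}
f_\beta'(U_c-0)\ge1-\eta,\qquad f_\beta'(U_c+0)\le\eta .
\end{align}
\item[{\rm (ii)}] If $U<U_c$, there is long-range charge order: for all $x$,
\begin{align}
\liminf_{L\to\infty}(-1)^{\|x\|}\la q_xq_o\ra_{\beta,\Lambda}\ge1-\eta .
\end{align}
\item[{\rm (iii)}] If $U>U_c$, then $\limsup_{L\to\infty}\la q_o^2\ra_{\beta,\Lambda}\le\eta$. If, in addition, {\rm (\ref{Regime})} holds with a smaller constant that depends on $\omega/V$, then
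\begin{align}
\limsup_{L\to\infty}|\la q_xq_o\ra_{\beta,\Lambda}|\le Ce^{-c\|x\|}.\label{Decay}
\end{align}
\item[{\rm (iv)}] For all $U$, including $U_c$, and all $L$,
\begin{gather}
|\la c_{x\sigma}^*c_{o\sigma}\ra_{\beta,\Lambda}|+
|\la c_{x\uparrow}^*c_{x\downarrow}^*c_{o\downarrow}c_{o\uparrow}\ra_{\beta,\Lambda}|\le Ce^{-c\|x\|},\label{OffDiag}\\
E_\Lambda(N)\ge E_\Lambda(|\Lambda|)+\ve_0V\big|N-|\Lambda|\big|.\label{Gap}
\end{gather}
\end{itemize}
\end{Thm}

Since $\tilde t\to0$ as $|g|\to\infty$, we obtain the following.

\begin{coro}
Let $t,V,\omega>0$ be arbitrary. If $|g|$ and $\beta$ are sufficiently large, then all conclusions of Theorem \ref{MainThm} hold. As $U$ increases, charge order disappears discontinuously, and no metallic or superconducting phase intervenes.
\end{coro}

The next result identifies the magnetic character of the competing phase. Let $\mathbf S_x$ be the electron spin. Let $e_{\rm H}<-1/4$ be the ground-state energy per bond of the spin-$\frac12$ Heisenberg antiferromagnet on $\mathbb Z^\nu$. Put
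\begin{align}
J=4t^2e^{-2g^2/\omega^2}\sum_{n\ge0}\frac{(2g^2/\omega^2)^n}{n!\,\big((2\nu-1)V+n\omega\big)}.
\end{align}

\begin{Thm}\label{Location}
Let $\beta=\infty$ and fix $V,g,\omega$. As $t\to0$,
\begin{align}
U_c=g^2/\omega+\nu V+\nu J\big(e_{\rm H}+\tfrac14\big)+O(t^3).
\end{align}
Moreover, for nearest neighbors $x,y$, the quantity $\limsup_{L}|\la\mathbf S_x\cdot\mathbf S_y\ra_{\infty,\Lambda}-e_{\rm H}|$ tends to zero, uniformly in $U_c<U\le g^2/\omega+\nu V$.
\end{Thm}

Thus spin fluctuations move the transition strictly into the region $U_{\rm eff}<\nu V$. For $g=0$, this shift was found by formal perturbation theory \cite{Hirsch,vD}.

\begin{rem}{\rm
We do not prove long-range N\'eel order for $U>U_c$. When $|g|/\omega$ is large enough, (\ref{Regime}) allows $V$ to be as small as a constant times $t^2\omega/g^2$. It does not cover $V=0$ or weak coupling. $\diamondsuit$}
\end{rem}

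\section{Proof of Theorem \ref{MainThm}}\label{Proof}

\subsection{Lang--Firsov transformation}

Put $a=g/\omega$, $N_x=b_x^*b_x$, $D_x=e^{a(b_x^*-b_x)}$ and $u=U_{\rm eff}-\nu V$. Conjugation by $\exp\{a\sum_xq_x(b_x^*-b_x)\}$ \cite{LF} fixes $q_x$ and $\mathbf S_x$, and sends $c_{x\sigma}^*$ to $D_xc_{x\sigma}^*$. It transforms $H_\Lambda$ into
\begin{align}
H'=H_0+u\sum_xq_x^2+t\sum_{\la x;y\ra}T_{xy},
\end{align}
where
\begin{align}
H_0=\frac V2\sum_{\la x;y\ra}(q_x+q_y)^2+\omega\sum_xN_x,\qquad
T_{xy}=-\sum_\sigma\big(D_xD_y^*c_{x\sigma}^*c_{y\sigma}+{\rm h.c.}\big).
\end{align}
The first sum in $H_0$ vanishes for exactly three charge patterns: the Mott pattern $q_x=0$ and the two patterns $q_x=\pm(-1)^{\|x\|}$.

Let $\Pi$ be the projection onto $N_x\le a^2/64$. The operator $b_x$ preserves the range of $\Pi$ and has norm at most $|a|/8$ there. Since $D_x=e^{-a^2/2}e^{ab_x^*}e^{-ab_x}$, we have
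\begin{align}
\|\Pi D_x\Pi\|\le e^{-a^2/4}.\label{FC}
\end{align}

\subsection{A general Peierls estimate}

Let $\TT=(\mathbb Z/L\mathbb Z)^\nu$. On $\TT$, distance, adjacency and connectedness refer to the maximum norm. A \emph{cube} is a set $\square_z=z+\{0,1\}^\nu$.

Each site carries finitely many fermion modes and a separable bosonic Hilbert space. It also carries an even observable $s_x$ with at most $K$ values. Some of these values are called \emph{phases}. Their eigenspaces may have any dimension. A cube is \emph{unbroken} if $s$ equals one and the same phase on all of it, and \emph{broken} otherwise.

We consider a translation-invariant Hamiltonian with even, self-adjoint terms,
\begin{align}
H=\sum_xh_x+\sum_z(W_z+\Phi_z),
\end{align}
under the following conditions.
\begin{itemize}
\item[(A1)] $h_x$ acts at $x$ and commutes with $s_x$. The operator $e^{-\lambda h_x}$ is trace class for all $\lambda>0$. For at least one phase $m$,
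$\Tr[1(s_x=m)e^{-\beta h_x}]\ge K^{-1}\Tr\,e^{-\beta h_x}$.
\item[(A2)] $W_z=W_z^0+\sum_{x\in\square_z}w(s_x)$, where $W^0_z$ is a function of $s$ on $\square_z$, $0\le W_z^0\le K$ and $w\ge0$. Moreover, $W_z=0$ if $\square_z$ is unbroken, and $W_z\ge1$ otherwise.
\item[(A3)] $\Phi_z$ acts on $\square_z$, $\|(1+W_z)^{-1/2}\Phi_z(1+W_z)^{-1/2}\|\le\ve$, and $0<\beta^{-1}\le\ve$.
\end{itemize}
A site is \emph{bad} if it lies in a broken cube. Let $\mathbb P$ be the distribution of $s$ in the Gibbs state.

\begin{Thm}\label{Peierls}
For each $\eta>0$ there is an $\ve=\ve(\nu,K,\eta)>0$ such that {\rm (A1)--(A3)} imply, for all $Y\subset\TT$ and $x,y\in\TT$,
\begin{align}
\mathbb P(\mbox{all sites of $Y$ are bad})\le\eta^{|Y|},\qquad
\mathbb P(s_x=s_y\mbox{ is a phase})\ge1-\eta .
\end{align}
\end{Thm}

No upper bound on $\beta$ is needed, and $\Phi$ may act within each phase in an arbitrary way.

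\begin{lemm}\label{Fit}
Suppose that $\tilde t/V$ and $(\beta V)^{-1}$ are small. In the energy unit $2^{-\nu-7}V$, the Hamiltonian $H'$ satisfies {\rm (A1)--(A3)} with $K=K(\nu)$ and any $\ve\ge C(\nu)(\tilde t+\beta^{-1})/V$.
\end{lemm}
{\it Proof.}
Divide $\Lambda$ into blocks of side $2$, and regard them as the sites of $\TT$. Share each bond term equally among the cubes that contain the bond. The terms $\frac V2(q_x+q_y)^2$ give $W_z^0$, and the hopping terms give $\Phi_z$.

If $\tilde t=t$, let $s$ record the charges in a block, let the phases be the three patterns above, and let $w=0$. Let $h$ be the sum of $uq_x^2+\omega N_x$ over the block. One of the phases minimizes $u\sum q_x^2$, so (A1) holds for every $u$. Conditions (A2) and (A3) are clear.

If $\tilde t<t$, then $E_{\rm p}:=g^2/\omega\ge V$. Call a block \emph{hot} if $N_x>a^2/64$ at one of its sites. Let $s$ also record this, and require the phases not to be hot. On hot blocks, subtract $E_{\rm p}/128$ from $h$ and put $w=2^{-\nu}E_{\rm p}/128$. This gives (A2). For free phonons, a block is hot with probability at most $2^\nu e^{-\beta E_{\rm p}/64}$, so (A1) still holds.

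By (\ref{FC}), the compression of $\Phi_z$ to configurations with no hot block in $\square_z$ has norm at most $Cte^{-a^2/2}$. The rest of $\Phi_z$ has norm at most $Ct$, and on at least one side $W_z\ge cE_{\rm p}$. This proves (A3). $\Box$
\medskip

We now prove Theorem \ref{Peierls}. Until the end of Section \ref{SecGlue}, the constants $c,C$ depend only on $\nu$ and $K$, and $\ve$ is sufficiently small. We normalize $\Tr\,e^{-\beta h_x}=1$. All states are even. We use products of even states, and subadditivity and strong subadditivity of their entropy $S$ \cite{LR,AM}.

\subsection{Contours and the surface bound}

A \emph{contour} is a connected component of the set of bad sites. It is \emph{small} if its diameter is less than $L/4$, and \emph{large} otherwise. The \emph{hull} $\hat\gamma$ of a small contour consists of $\gamma$ and the sites it encloses. For a large contour we set $\hat\gamma=\TT$. We often use that at most $C^n$ connected sets of size $n$ contain a given site.

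An \emph{ensemble} $\cE$ is one of the following sets of configurations on a region $\Omega$.
\begin{itemize}
\item The full ensemble has $\Omega=\TT$ and no constraint.
\item For $\Omega\subsetneq\TT$ and a phase $m$, extend each configuration by $m$ outside $\Omega$. It belongs to the ensemble $(\Omega,m)$ if all its contours have their hulls in $\Omega$.
\end{itemize}
Let $H_\Omega$ contain the terms $h_x$ with $x\in\Omega$ and $W_z+\Phi_z$ with $\square_z\subset\Omega$. A \emph{state in} $\cE$ is a state $\rho$ on $\Omega$ of finite energy that is supported on the configurations of $\cE$. Put
\begin{align}
\cF(\rho)=\la H_\Omega\ra_\rho-\beta^{-1}S(\rho),\qquad F(\cE)=\min_{\rho\ {\rm in}\ \cE}\cF(\rho).
\end{align}
Let $f|\TT|$ be the value of $F$ for the full ensemble. We have $W_z+\Phi_z\ge-\ve$, and (A1) provides a product trial state. Hence
\begin{align}
-\ve\le f\le C\ve.\label{fBound}
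\end{align}
Let $\partial\Omega$ be the set of sites of $\Omega$ adjacent to $\TT\setminus\Omega$, and define
\begin{align}
B(\cE)=f|\Omega|-\kappa|\partial\Omega|,\qquad\kappa=6^{-\nu}/8 .
\end{align}
For a set $X$ of cubes, $W(X)$ denotes the sum of $W_z$ over $X$.

\begin{Prop}\label{Surface}
There is a constant $C_1=C_1(\nu,K)$ such that, for every ensemble $\cE$, every state $\rho$ in $\cE$ and every set $X$ of cubes in $\Omega$,
\begin{align}
\cF(\rho)\ge B(\cE)+\tfrac14\la W(X)\ra_\rho-C_1\ve|X|.\label{SB}
\end{align}
\end{Prop}

We prove this by induction on $|\Omega|$ in Sections \ref{SecCut}--\ref{SecGlue}. The following standard geometric fact is needed.

\begin{lemm}\label{Erase}
{\rm (i)} If a configuration has no large contour, then all sites outside the hulls carry the same phase.

{\rm (ii)} Let $s\in\cE$. Let $\Gamma\ne\emptyset$ be a union of contours that is disjoint from the hulls of all other contours. Then $\Omega\setminus\Gamma$ splits into mutually nonadjacent sets $\Omega_m$, determined by $\Gamma$ and $s|_\Gamma$, such that $s|_{\Omega_m}\in(\Omega_m,m)$.
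\end{lemm}
{\it Proof.}
Regard the values of $s$ as basis vectors of $\mathbb R^K$. Adjacent sites with different values belong to the same contour. For a small contour $\gamma$, keep the differences of $s$ on the edges inside $\gamma$, and put zero on all other edges. The sum around each triangle vanishes, since its bad vertices lie in one contour. Triangles generate the cycles of $\mathbb Z^\nu$. Hence these differences are the gradient of a function $s^\gamma$, and as $\nu\ge2$ we may take $s^\gamma=0$ outside $\hat\gamma$.

In case (i), $s-\sum_\gamma s^\gamma$ is constant, which proves the claim.

In case (ii), $s-\sum_{\gamma\not\subset\Gamma}s^\gamma$ is constant on each component of $\TT\setminus\Gamma$. A site of the component that is adjacent to $\Gamma$ is not bad, and it lies in none of the remaining hulls. So the constant is a phase, and it equals $s$ at that site and at its neighbors. It also equals $s$ at any site of the component outside $\Omega$, and at the neighbors of such a site. Let $\Omega_m$ be the part of $\Omega\setminus\Gamma$ where the constant is $m$. Extending $s|_{\Omega_m}$ by $m$ creates no new bad site. The contours of this extension are the old contours in $\Omega_m$, and their hulls lie in $\Omega_m$. $\Box$

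\subsection{Cutting}\label{SecCut}

\begin{lemm}\label{Cut}
Suppose that {\rm (\ref{SB})} holds for all ensembles on regions with fewer than $|\Omega|$ sites. Then it holds for $\cE$ with $B(\cE)$ replaced by $B_*=\min\{B(\cE),F(\cE)\}$.
\end{lemm}
{\it Proof.}
We may assume $X\neq\emptyset$. Put $d(\gamma)=1+\mathrm{diam}\,\gamma$. For $j\ge0$, let $\Gamma_j=\Gamma_j(s)$ be the union of the contours with
\begin{align}
\dist(\hat\gamma,X)\le100^jd(\gamma).\label{Select}
\end{align}
Large contours are always selected, and so is any contour that encloses a selected one. Thus Lemma \ref{Erase} (ii) applies whenever $\Gamma_j\ne\emptyset$.

Let $W(\Gamma_j)$ be the sum of $W_z$ over the cubes inside $\Gamma_j$, and let $W^+(\Gamma_j)$ be the sum over the cubes within distance $2$ of $\Gamma_j$. Then
\begin{align}
W^+(\Gamma_j)\ge W(\Gamma_j)\ge\max\{2^{-\nu}|\Gamma_j|,\,W(X)\}.\label{WG}
\end{align}
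Put $y_j=\la W^+(\Gamma_j)\ra_\rho$. We measure $\alpha=(\Gamma_j,s|_{\Gamma_j})$. With the corresponding projections $P_\alpha$, write
$\tilde\rho=\sum_\alpha P_\alpha\rho P_\alpha=\sum_\alpha p_\alpha\rho_\alpha$.

\smallskip
{\it Step 1: the cost of the measurement.}
Call $z$ \emph{sensitive} for $s$ if some $s'\in\cE$ that differs from $s$ only on $\square_z$ has a different outcome $\alpha$. The measurement does not decrease the entropy, and it affects only the terms $\Phi_z$. By (A3),
\begin{align}
\cF(\tilde\rho)\le\cF(\rho)+2\ve\sum_z\big\la(1+W_z)\,1(z\mbox{ is sensitive})\big\ra_\rho .
\end{align}

The bad sets of $s$ and $s'$ differ only within distance $1$ of $\square_z$. Therefore, if $z$ is sensitive, one of the two configurations has a selected contour $\gamma'$ within distance $2$ of $\square_z$.

If $d(\gamma')\le20$, then $\dist(\square_z,X)\le100^{j+1}$. In this case $\square_z$ is unbroken in $s$ or lies in $\Gamma_{j+1}(s)$.

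If $d(\gamma')>20$, follow a path in $\gamma'$ from a point farthest from $\square_z$ until it first comes within distance $2$ of $\square_z$. This path is bad in both configurations. So $s$ has a contour $\gamma$ within distance $2$ of $\square_z$, with $d(\gamma)\ge d(\gamma')/4$. It satisfies $\dist(\hat\gamma,X)\le(100^j+2)d(\gamma')$, also when $\gamma'$ is large. Hence $\gamma\subset\Gamma_{j+1}(s)$.

The two cases give
\begin{align}
\cF(\tilde\rho)\le\cF(\rho)+C\ve\big(y_{j+1}+100^{j\nu}|X|\big).\label{Step1}
\end{align}

{\it Step 2: the entropy of the outcome.}
By the Gibbs inequality, for every $\theta>0$,
\begin{align}
-\sum_\alpha p_\alpha\ln p_\alpha\le\theta\la|\Gamma_j|\ra_\rho+\sum_\gamma(Ke^{-\theta})^{|\gamma|},\label{Step2}
\end{align}
where $\gamma$ runs over the connected sets that satisfy (\ref{Select}). There are at most $C^n100^{j\nu}|X|$ such sets of size $n$. We fix $\theta=\theta(\nu,K)$ so that the last sum is at most $100^{j\nu}|X|$.

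\smallskip
{\it Step 3: the free energy of an outcome.}
If $\Gamma_j=\emptyset$, then $\cF(\rho_\alpha)\ge F(\cE)\ge B_*$.

Otherwise we use subadditivity of entropy to separate the sets $\Omega_m$ and the individual sites of $\Gamma_j$. Each of these sites has nonnegative free energy for $h_x$. The cubes meeting $\Gamma_j$ contribute at least $(1-\ve)W(\Gamma_j)-2^\nu\ve|\Gamma_j|$. Every other cube of $\Omega$ lies in a single $\Omega_m$.

Apply (\ref{SB}) to $(\Omega_m,m)$, with the cubes of $\Omega_m$ within distance $2$ of $\Gamma_j$ in the role of $X$. We have $\sum_m|\partial\Omega_m|\le|\partial\Omega|+3^\nu|\Gamma_j|$. Using (\ref{fBound}), we obtain in both cases
\begin{align}
\cF(\rho_\alpha)\ge B_*+\Big\la(\tfrac34-\ve)W(\Gamma_j)+\tfrac14W^+(\Gamma_j)
-\big(3^\nu\kappa+C(1+C_1)\ve\big)|\Gamma_j|\Big\ra_{\rho_\alpha}.\label{Step3}
\end{align}

{\it Step 4: summation over scales.}
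We have $\cF(\tilde\rho)=\sum_\alpha p_\alpha(\cF(\rho_\alpha)+\beta^{-1}\ln p_\alpha)$ and $3^\nu\kappa=2^{-\nu}/8$. Combine (\ref{WG}) with (\ref{Step1})--(\ref{Step3}). If $(1+C_1)\ve$ is small, then for every $j$,
\begin{align}
\cF(\rho)-B_*\ge\tfrac12\la W(X)\ra_\rho+\tfrac14y_j-C_2\ve y_{j+1}-C_2\ve100^{j\nu}|X|,
\end{align}
where $C_2$ does not depend on $C_1$. Average these inequalities with weights proportional to $(4C_2\ve)^j$. The sequence $y_j$ is bounded, so its terms telescope to a nonnegative number. The claim follows with $C_1=2C_2$. $\Box$

\subsection{Space-time estimate}

In this subsection we assume that
\begin{align}
\cF(\rho)\ge F(\cE)+\tfrac14\la W(X)\ra_\rho-C_1\ve|X|\qquad\mbox{for all $\rho$ in $\cE$ and all $X$.}\label{Stiff}
\end{align}
Compress $H_\Omega$ to $\cE$, and expand its Gibbs operator in the Dyson series in $\Phi$. Insert the projections onto configurations between successive vertices. A term is labeled by a \emph{history}, which consists of the vertices $\Phi_z$, their times, and the configurations between them.

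Divide $[0,\beta]$ into $M$ slices of equal length $\ell\in[\ve^{-1/2},2\ve^{-1/2}]$. A \emph{cell} is a pair $(x,j)$ of a site and a slice. A pair $(\square_z,j)$ \emph{touches} $(x,j)$ if $\dist(\square_z,x)\le1$. A cell is \emph{quiet} if no vertex touches it and $x$ is not bad during the slice. It then has a phase. All other cells are \emph{active}.

For a set $\mathcal A$ of histories and a bounded operator $O$, let $\EE[O;\mathcal A]$ be the contribution of $\mathcal A$ to the Gibbs expectation of $O$. These contributions need not be positive.

\begin{lemm}\label{Cell}
Assume {\rm (\ref{Stiff})}. Let $\mathcal A$ be the set of histories in which the cells of $Y$ are active and the cells of $Y'$ are quiet with prescribed phases. Then
\begin{align}
|\EE[O;\mathcal A]|\le\|O\|\,\delta^{|Y|}C^{|Y'|},
\end{align}
where $\delta=\delta(\nu,K,\ve)\to0$ as $\ve\to0$.
\end{lemm}
{\it Proof.}
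At most $n=4^\nu(|Y|+|Y'|)$ pairs $(\square_z,j)$ touch $Y\cup Y'$. Let $X_j$ be the set of their cubes in slice $j$. Specify the subset $Z$ of these pairs that carry at least one vertex. There are at most $2^n$ choices, and $Z$ must not touch $Y'$. Let $Y_1$ consist of the cells of $Y$ not touched by $Z$. Their sites are bad throughout their slices, and $|Y|\le|Y_1|+4^\nu|Z|$.

In slice $j$, delete $\Phi_z$ if $\square_z\in X_j$ and $(\square_z,j)\notin Z$. For each pair in $Z$, multiply $\Phi_z$ by a complex variable $\zeta$. Call the resulting generator $H_j$. The requirement of at least one vertex is imposed, in each variable, by
\begin{align}
G(1)-G(0)=\frac1{2\pi i}\oint_{|\zeta|=R}\frac{G(\zeta)\,d\zeta}{\zeta(\zeta-1)},\qquad R=\ve^{-1/2}.
\end{align}
This gives a factor $(R-1)^{-|Z|}$.

The conditions on $Y_1$ and $Y'$ in slice $j$ define a projection $P_j$ that commutes with $H_j$. By (A3),
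\begin{align}
\mathrm{Re}\,H_j\ge H_\Omega-2\sqrt\ve\,\big(|X_j|+W(X_j)\big).
\end{align}
On the range of $P_j$ we have $W(X_j)\ge2^{-\nu}|Y_{1,j}|$, where $Y_{1,j}$ is the part of $Y_1$ in slice $j$.

We use the Schatten norm inequality $\|e^A\|_p\le\|e^{\mathrm{Re}A}\|_p$, which follows from the Trotter formula and H\"older's inequality. Together with the variational principle and (\ref{Stiff}), it gives
\begin{align}
\|P_je^{-\ell H_j}\|_M\le\exp\big\{-\ell F(\cE)-2^{-\nu-3}\ell|Y_{1,j}|+C\ell\sqrt\ve\,|X_j|\big\}.
\end{align}
By H\"older's inequality for the $M$ slices, the normalized contribution of $Z$ is at most
$\|O\|\,C^n(R-1)^{-|Z|}e^{-c\ell|Y_1|}$. Summing over $Z$ proves the lemma. $\Box$
\medskip

A site that is bad at time $0$ has an active cell in the first slice. Hence, under (\ref{Stiff}), the Gibbs state of $\cE$ satisfies
\begin{align}
\mathbb P(\mbox{all sites of $Y$ are bad})\le\delta^{|Y|}.\label{PB}
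\end{align}
Summing over contours, we see that a given site lies in some hull with probability at most $C\delta$.

\subsection{Gluing}\label{SecGlue}

\begin{lemm}\label{Glue}
If $\cE=(\Omega,m)$ satisfies {\rm (\ref{Stiff})}, then $F(\cE)\ge f|\Omega|-C(\ve+\delta)|\partial\Omega|$.
\end{lemm}
{\it Proof.}
Let $\Omega\ne\emptyset$, and let $\rho$ be the Gibbs state of $\cE$. Lemma \ref{Erase} (i), (\ref{PB}) and (\ref{Stiff}) for a single cube give, for every $x\in\Omega$,
\begin{align}
\mathbb P(s_x\ne m)\le C\delta,\qquad\la w(s_x)\ra_\rho\le C\ve .\label{OneSite}
\end{align}
By (A2) and (A3), any state whose one-site marginals obey (\ref{OneSite}) satisfies
\begin{align}
|\la W_z+\Phi_z\ra|\le C(\ve+\delta).\label{Cheap}
\end{align}

Choose independent uniform points $z_1,z_2,\dots$ of $\TT$, and put
\begin{align}
A_i=(\Omega+z_i)\setminus\bigcup_{k<i}(\Omega+z_k).
\end{align}
Almost surely these sets partition $\TT$. On $A_i$, place the restriction of the translate of $\rho$ by $z_i$. Let $\hat\rho$ be the product of these states. Then $f|\TT|\le\cF(\hat\rho)$, and we average this inequality over the $z_i$.

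Each site of the $i$-th copy survives with the same probability $(1-|\Omega|/|\TT|)^{i-1}$. These probabilities sum to $|\TT|/|\Omega|$. So the mean on-site energy of $\hat\rho$ is $|\TT|/|\Omega|$ times that of $\rho$.

Order the sites of $\Omega$, and let $S_x$ be the conditional entropy of $x$ given all earlier sites. Strong subadditivity gives $S(\rho|_A)\ge\sum_{x\in A}S_x$ for $A\subset\Omega$, with equality for $A=\Omega$. So the mean entropy of $\hat\rho$ is at least $(|\TT|/|\Omega|)S(\rho)$.

Let $n_0$ be the number of cubes contained in $\Omega$, and $n_1$ the number that meet $\Omega$. Then $n_0\le|\Omega|\le n_1\le n_0+2^\nu|\partial\Omega|$. Fix a cube of $\TT$ and consider the first copy that meets it. The position of the cube relative to that copy is uniform among $n_1$ possibilities. In $n_0$ of them the copy covers the cube, and $\hat\rho$ agrees there with the translate of $\rho$. Since (\ref{Cheap}) holds for both $\rho$ and $\hat\rho$, the mean of $|\Omega|\la W_z+\Phi_z\ra_{\hat\rho}$ is at most
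\begin{align}
\sum_{\square_y\subset\Omega}\la W_y+\Phi_y\ra_\rho+C(\ve+\delta)|\partial\Omega|.
\end{align}
Adding the three contributions gives $f|\Omega|\le\cF(\rho)+C(\ve+\delta)|\partial\Omega|$. $\Box$
\medskip

\noindent{\it Proof of Proposition \ref{Surface} and Theorem \ref{Peierls}.}
The proposition is trivial for $\Omega=\emptyset$. Assume it for all regions smaller than $\Omega$. If $\cE=(\Omega,m)$ and $F(\cE)<B(\cE)$, then Lemma \ref{Cut} gives (\ref{Stiff}). Lemma \ref{Glue} then gives $F(\cE)\ge B(\cE)$ once $C(\ve+\delta)\le\kappa$, a contradiction. Hence $B_*=B(\cE)$, and Lemma \ref{Cut} completes the induction step.

For the full ensemble, $F(\cE)=B(\cE)$ by definition. So (\ref{SB}), (\ref{Stiff}) and Lemma \ref{Cell} hold for it. The theorem follows from (\ref{PB}) and Lemma \ref{Erase} (i). $\Box$

\subsection{Completion of proof of Theorem \ref{MainThm}}\label{Complete}

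By Lemma \ref{Fit}, Theorem \ref{Peierls} applies to $H'$ for all $U$. We use it with $\eta'=\eta/10$, in the energy unit of that lemma. All bounds are uniform in $\beta$ and pass to $\beta=\infty$.

\subsubsection{The transition}

Let $A=\sum_xq_x^2$ and $\bar A=A/|\Lambda|$. If the blocks of $x$ and $y$ carry the same phase, then $q_x^2(1-q_y^2)=0$. Thus
\begin{align}
\la\bar A(1-\bar A)\ra_{\beta,\Lambda}\le\eta'.\label{Forbidden}
\end{align}

The operator $e^{\theta A}e^{-H'}$ is the time-ordered exponential of $\theta A-e^{r\theta A}H'e^{-r\theta A}$, $0\le r\le1$. The real part of this generator is $\theta A-H'+O(\theta^2t|\Lambda|)$. Let $F_\Lambda(U)$ be the finite-volume free energy. As in Lemma \ref{Cell}, H\"older's inequality gives, for $|\theta|\le1$,
\begin{align}
\la e^{\theta A}\ra_{\beta,\Lambda}\le\exp\{F_\Lambda(U)-F_\Lambda(U-\theta)+C\theta^2t|\Lambda|\}.
\end{align}
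By Markov's inequality, the distribution of $\bar A$ concentrates on $[f_\beta'(U+0),f_\beta'(U-0)]$ as $L\to\infty$. Hence (\ref{Forbidden}) implies that, wherever the derivative exists,
\begin{align}
f_\beta'(U)\in[0,2\eta']\cup[1-2\eta',1].
\end{align}

By (\ref{fBound}), $f_\beta(U)=\min\{0,u\}+O(\tilde t+\beta^{-1})$, up to a constant independent of $U$. The derivative therefore decreases from $1$ to $0$, and it must jump across the forbidden interval at a unique point $U_c$. The same estimate shows that $|u|\le C(\tilde t+\beta^{-1})$ there. This proves (i). Since $f_\beta$ is continuous in $\beta^{-1}$ and concave in $U$, the position of the jump is continuous.

The limit points of $\la q_o^2\ra_{\beta,\Lambda}$ lie between the one-sided derivatives of $f_\beta$. This gives the first assertion of (iii). For $U<U_c$, it shows that the block of $o$ is in the Mott phase with limiting probability at most $2\eta'$. Theorem \ref{Peierls} now gives (ii). The bound (\ref{Decay}) is proved in Appendix \ref{AppA}.

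\subsubsection{Absence of a metallic or superconducting phase}

Let $Q_z$ be the sum of $q_x$ over the block $z$. It vanishes in all three phases. Give the cells the adjacency of the maximum norm on $\TT\times\mathbb Z/M\mathbb Z$. A \emph{cluster} is a connected component of the active cells.

The total charge of the cross-section of a cluster is constant in time. Indeed, each vertex conserves charge and lies within one cluster, and a block enters or leaves the cross-section only when its charge is zero. By Lemma \ref{Cell}, the histories in which a given set $\gamma$ is a cluster contribute at most $\|O\|(C\delta)^{|\gamma|}$.

After the Lang--Firsov transformation, each operator in (\ref{OffDiag}) has norm at most one and transfers charge between the blocks of $o$ and $x$. Declare the cells of these two blocks in the first and last slices to be active. This costs a factor $\delta^{-4}$. Charge conservation and periodicity in time force these cells into one cluster. Summing over this cluster proves (\ref{OffDiag}).

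Finally, add $-\mu\sum_xq_x$ to the terms $\Phi$, where $|\mu|\le\ve_0V$. Condition (A3) remains true. A cluster with nonzero charge must meet all $M$ slices, so
\begin{align}
\Big|\Big\la\sum_xq_x\Big\ra\Big|\le C|\Lambda|(C\delta)^M .
\end{align}
The right-hand side tends to zero as $\beta\to\infty$. For all but finitely many $\mu$, the function $E_\Lambda(N)-\mu N$ has a unique minimizer, which must therefore be $N=|\Lambda|$. Letting $\mu\to\pm\ve_0V$ gives (\ref{Gap}). $\Box$

\appendix

\section{Proof of (\ref{Decay})}\label{AppA}

We refine Lemma \ref{Fit}. Let $s$ also record whether a block contains a phonon, and require the phases to contain none. On blocks with a phonon, move a further energy $\min\{V,\omega\}/4$ from $h$ to the terms $w$. The phonon part of $h$ is still at least $\frac\omega4\sum N_x$. So (A1)--(A3) hold in a smaller energy unit, with constants that depend on $\omega/V$.

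Define the even unitary operator
\begin{align}
\Theta_x=(-1)^{N_x}\exp\Big\{\frac\pi2(-1)^{\|x\|}(c_{x\uparrow}^*c_{x\downarrow}^*-c_{x\downarrow}c_{x\uparrow})\Big\}.
\end{align}
The second factor is a pseudospin rotation \cite{Yang}. The operator $\Theta_x$ reverses $q_x$ and $b_x$, and $\Theta_x\Theta_y$ commutes with $T_{xy}$. On a block in the Mott phase it acts as the identity.

Let $\chi(e)=1$ if the cell $e$ is quiet and in the Mott phase, and $\chi(e)=0$ otherwise. Call a cluster small if its spatial diameter is less than $L/4$, and define its hull as before. For a small cluster $\gamma$, keep the differences of $\chi$ on the edges with an endpoint in $\gamma$. As in Lemma \ref{Erase}, they are the gradient of a function $\chi^\gamma$ that vanishes outside the hull. The sum around the time circle is zero because it can be computed away from $\gamma$.

The function $\chi-\chi^\gamma$ is constant on $\gamma$ and its neighbors. Hence $\chi$ is constant on the neighbors of $\gamma$ within each component of the complement of $\gamma$. Also, $\chi^\gamma\in\{0,\pm1\}$ is determined by $\gamma$ and the phases of its neighbors. Put
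\begin{align}
\Sigma=\chi-\sum_{\gamma\ \rm small}\chi^\gamma .
\end{align}
This function changes only along edges that meet large clusters. It equals $\chi$ outside the small hulls, and it is constant on each maximal small hull together with its neighbors. Thus $\Sigma\in\{0,1\}$.

Let $\pi_z$ be the projection onto the Mott phase in the block $z$. Let $e_x$ be the first-slice cell of the block of $x$, and write $\Sigma_x=\Sigma(e_x)$. Let $r\ge1$ be the distance between the blocks of $x$ and $o$. We extend $\EE$ linearly to functions of the history.

\smallskip
{\it Step 1.} We claim that, for every function $O$ of the $\pi_z$,
\begin{align}
|\EE[q_xq_oO\,\Sigma_x]|\le\|O\|(C\delta)^r.\label{Flip}
\end{align}
Since $q_x\chi(e_x)=0$, we may replace $\Sigma_x$ by $-\sum_\gamma\chi^\gamma(e_x)$. Fix $\gamma$ and the values of $\chi$ on its neighbors, with $\chi^\gamma(e_x)\ne0$. If the exterior neighbors are in the Mott phase, let $\mathcal O$ be the hull. Otherwise let $\mathcal O$ be the component of the complement of $\gamma$ that contains $e_x$. In both cases $e_x\in\mathcal O$, and every edge leaving $\mathcal O$ has a quiet Mott endpoint.

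In each slice, conjugate by the product of the $\Theta$'s over the cross-section of $\mathcal O$. A cube that straddles its boundary is in the Mott phase and carries no vertex. Between consecutive slices, the unmatched factors $\Theta$ act on Mott blocks and equal the identity. This operation therefore preserves the weight of a history, its active cells, $\chi$ and $O$. If $e_o$ is outside the hull, it reverses the sign of $q_xq_o$, and the contribution vanishes. The remaining clusters have at least $r$ cells, so Lemma \ref{Cell} gives (\ref{Flip}).

\smallskip
{\it Step 2.} Write
\begin{align}
\pi_z-\Sigma_x=\pi_z\,1\big((z,1)\mbox{ is active}\big)+\sum_{\gamma\ \rm small}\chi^\gamma(z,1)+\big(\Sigma(z,1)-\Sigma_x\big).
\end{align}
The first two terms are sums over clusters that contain or enclose $(z,1)$. The last is a sum, along a path from $e_x$ to $(z,1)$, over large clusters.

Expand a product of $k$ such expressions, and apply Lemma \ref{Cell}. For fixed $k$, the terms with a large cluster tend to zero as $L\to\infty$. After averaging over $z_1,\dots,z_k\in\TT$, so do the terms in which one cluster serves two points. Hence
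\begin{align}
|\TT|^{-k}\sum_{z_1,\dots,z_k}\Big|\EE\Big[q_xq_oO\prod_{i=1}^k(\pi_{z_i}-\Sigma_x)\Big]\Big|\le\|O\|\big((C\delta)^k+o(1)\big).\label{Many}
\end{align}

{\it Step 3.} Since $\Sigma_x\in\{0,1\}$,
\begin{align}
\prod_i\pi_{z_i}=\prod_i(\pi_{z_i}-\Sigma_x)+\Sigma_x\Big(\prod_i\pi_{z_i}-\prod_i(\pi_{z_i}-1)\Big).
\end{align}
Let $\bar\pi=|\TT|^{-1}\sum_z\pi_z$. Take $k=r$ and $O=\bar\pi^{-k}1(\bar\pi\ge1/2)$, so that $\|O\|\le2^r$. By (\ref{Flip}) and (\ref{Many}),
\begin{align}
\limsup_{L\to\infty}\big|\la q_xq_o\,1(\bar\pi\ge1/2)\ra_{\beta,\Lambda}\big|\le(C\delta)^r .
\end{align}
For $U>U_c$, Section \ref{Complete} shows that $\bar A<1/4$ with probability tending to one. By (\ref{PB}), the same is true of the fraction of bad blocks. Therefore $\mathbb P(\bar\pi\ge1/2)\to1$, and (\ref{Decay}) follows. $\Box$

\section{Proof of Theorem \ref{Location}}\label{AppB}

Here constants may depend on $V,g,\omega$, and we assume $|u|\le\nu J$. We use a Schrieffer--Wolff transformation, as in \cite{DFFR}.

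For a bond $b$, let $H_b$ be the sum of the terms of $H_0$ that involve a site of $b$. Let $P_b$ project onto $\ker H_b$, and let $R_b$ be the inverse of $H_b$ on the orthogonal complement. We have $P_bT_bP_b=0$. Put
\begin{align}
G_b=R_bT_bP_b-P_bT_bR_b,\qquad G=\sum_bG_b,\qquad T^{\rm od}=\sum_b(T_bP_b+P_bT_b).
\end{align}
Then $[G,H_0]=-T^{\rm od}$. Taylor's formula gives
\begin{align}
e^{tG}H'e^{-tG}=H_0+uA+t\sum_bP_b^\perp T_bP_b^\perp+t^2\sum_bI_b+O(t^3|\Lambda|),
\end{align}
where $I_b=[G_b,\sum_{b'}T_{b'}-\frac12T^{\rm od}]$ is bounded and has finite range.

Let $\hat P_b$ project onto the three charge patterns, with no phonons, in a ball that contains the support of $I_b$. Then $\sum_b(1-\hat P_b)\le CH_0$. Only two hops on the bond $b$ itself contribute to $\hat P_bI_b\hat P_b$. In each pattern the intermediate energy is $(2\nu-1)V+n\omega$, where $n$ has the Poisson distribution with mean $2g^2/\omega^2$. Hence $t^2\hat P_bI_b\hat P_b=\hat P_bE_b$, with
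\begin{align}
E_{xy}=J\big(\mathbf S_x\cdot\mathbf S_y-\tfrac14\big)(1-q_x^2)(1-q_y^2)-\tfrac J2\,q_x^2q_y^2 .
\end{align}
The difference $t^2I_b-E_b$ is bounded in the form sense by $Ct(1-\hat P_b)+Ct^3$. So, for small $t$,
\begin{align}
e^{tG}H'e^{-tG}\ge\tfrac12H_0+uA+\sum_bE_b-Ct^3|\Lambda|.\label{SW}
\end{align}
The compressions of the two sides to $\ker H_0$ agree up to $O(t^3|\Lambda|)$.

The right-hand side of (\ref{SW}) commutes with all charges. Fix them, and let $\Omega=\{x:q_x=0\}$. The Heisenberg energy in $\Omega$ is at least
\begin{align}
\nu J\big(e_{\rm H}-\tfrac14\big)|\Omega|-CJ|\partial\Omega|-o(|\Lambda|).\label{Heis}
\end{align}
To see this, take the product of a state on $\Omega$ with the restriction to $\Lambda\setminus\Omega$ of a translation-invariant Heisenberg ground state, and use it as a trial state on $\Lambda$.

The surface term is dominated by $\frac12H_0$. Consequently,
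\begin{align}
f_\infty(U)=\min\Big\{\nu J\big(e_{\rm H}-\tfrac14\big),\ u-\tfrac{\nu J}2\Big\}+O(t^3).\label{Energy}
\end{align}
The two entries cross at $u=\nu J(e_{\rm H}+\frac14)$, which lies in $[-\nu J/2,0]$. The slope of $f_\infty$ is at least $1-\eta$ to the left of $U_c$ and at most $\eta$ to the right. This is compatible with (\ref{Energy}) only if $U_c$ is within $O(t^3)$ of the crossing, which proves the first assertion.

For $U>U_c$, Theorem \ref{MainThm} shows that $\limsup_L\la q_o^2\ra_{\infty,\Lambda}\to0$ as $t\to0$. Conjugation by $e^{tG}$ changes bounded local observables by $O(t)$. Take the ground-state expectation of (\ref{SW}) in the rotated state, and compare it with (\ref{Energy}). This gives $\la\mathbf S_x\cdot\mathbf S_y\ra_{\infty,\Lambda}\le e_{\rm H}+o(1)$. The opposite inequality follows from (\ref{Heis}), since $|\partial\Omega|\le CA$. $\Box$

\end{document}
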